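\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\OO{\mathcal O}
\newcommand\UU{\mathcal U}
\newcommand\VV{\mathcal V}
\newcommand\mm{\mathfrak m}
\newcommand\KK{\mathbf K}
\newcommand\KMW{\mathbf K^{\mathrm{MW}}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Frac{\operatorname{Frac}}
\newcommand\dlog{\operatorname{dlog}}
\newtheorem{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{Par}[Def]{}
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{The}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}

\title{Lifting unramified classes from a degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The degeneration method proves that a variety $X$ is not stably rational by finding an unramified class, or a differential form, on a singular limit of $X$. We prove that such a class always comes from $X$ itself: after multiplication by a generic symbol, it lifts to an unramified class on $X_F$ for some field extension $F$. This holds for Galois cohomology, for every Milnor-Witt cycle module of finite exponent in characteristic zero, and for differential forms on a reduction modulo $p$. It follows that universal triviality of unramified cohomology specializes in smooth families. It also follows that a very general complex hypersurface of dimension $N\geq 3$ and degree at least $\log_2N+2$ has non-constant unramified cohomology and Milnor-Witt K-theory over a field extension. The proof uses partitions of unity in Milnor-Witt K-theory.
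\end{abstract}

{\small\noindent\textbf{\textit{MSC---}} 14E08, 14F42, 14C35, 11E81}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth proper variety over an algebraically closed field $K$. A cycle module $M$ gives a group $M(X)=A^0(X,M)$ of unramified classes, and Rost showed that it is a birational invariant \cite{Rost96}. Feld identified Morel's homotopy modules with Milnor-Witt cycle modules and extended the birational invariance to them \cite{Fel19}. He expressed the hope that such invariants, for instance $\KMW_n(X)$, would be of use in birational geometry.

We say that $M$ is {\em universally trivial} on $X$ if $M(F)\to M(X_F)$ is bijective for every field extension $F/K$ (see \cite{ACP17}). This is necessary for $X$ to be stably rational. By a theorem of Merkurjev \cite{Mer08}, all Rost cycle modules are universally trivial on $X$ if and only if $X$ has a decomposition of the diagonal. The cycle module which detects the failure is built from the zero-cycles of $X$. Merkurjev's theorem thus says nothing about a module given in advance, such as Galois cohomology.

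The degeneration method of Voisin \cite{Voi15}, developed by Colliot-Th\'el\`ene and Pirutka \cite{CP16}, Totaro \cite{Tot16} and Schreieder \cite{Sch19}, shows that many varieties have no decomposition of the diagonal. One degenerates $X$ to a singular variety whose resolution carries an unramified class or, following Koll\'ar \cite{Kol95}, a differential form. The class does not in general deform to $X$, and the method produces no class on $X$. For this reason it is regarded as going beyond unramified cohomology. For certain nodal quartic double solids, Voisin found a non-constant class of degree $3$ over the function field of the intermediate Jacobian \cite{Voi15}. Her argument is specific to cycles of codimension $2$. Moreover, Ottem has recently shown that the absence of a decomposition of the diagonal may be invisible in Betti cohomology \cite{Ott26}.

\subsection{Current work}

We prove that the class on the special fibre does lift, once it has been multiplied by a generic symbol.

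Let $R$ be a complete discrete valuation ring with algebraically closed residue field $k$, and let $K$ be an algebraic closure of $\Frac R$. A {\em degeneration} $(\UU,X,Z)$ consists of a smooth separated $R$-scheme $\UU$ of finite type with geometrically integral fibres, a smooth compactification $X$ of $\UU_K$, and a smooth compactification $Z$ of $U=\UU_k$. Typically, $\UU$ is the smooth locus of a projective family and $Z$ is a resolution of the special fibre. We consider two kinds of coefficients:
\begin{itemize}
\item[(a)] $M=H^*(-,\ZZ/m)$ is Galois cohomology, and $m$ is invertible in $k$;
\item[(b)] $R=k[[\pi]]$ with $k$ of characteristic zero, and $M$ is any Milnor-Witt cycle module over $k$ which is killed by an integer $m\geq1$.
\end{itemize}

\begin{Main}[Theorem \ref{Lifting}]
Let $k'/k$ be a field extension. Let $\beta\in M(Z_{k'})$ be a non-zero class which vanishes at all points of $(Z\setminus U)_{k'}$ and at some point of $U(k)$. Then there are a valued field $F/K$ with residue field $k'(t_0,t_1,\dots)$ and a non-constant class $\theta\in M(X_F)$ which reduces to
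$$[t_{i_1}]\cdots[t_{i_r}]\cdot\beta$$
along the special fibre, for some distinct indices $i_1,\dots,i_r$. In particular, $M$ is not universally trivial on $X$.
\end{Main}

The hypothesis on $\beta$ is Schreieder's vanishing condition \cite{Sch19}. The obstruction of Koll\'ar and Totaro lifts as well.

\begin{Main}[Theorem \ref{Forms}]
Assume that $R$ has mixed characteristic $(0,p)$. If $Z$ carries a non-zero differential form of positive degree whose pullback to every point of $Z\setminus U$ is zero, then $H^*(-,\ZZ/p)$ is not universally trivial on $X$.
\end{Main}

The existence of a decomposition of the diagonal is known to specialize. Theorem 1 shows that each invariant specializes on its own.

\begin{Main}[Theorem \ref{Specialization}]
Let $M$ be as in (a) or (b). If $M$ is universally trivial on the geometric generic fibre of a smooth proper family over $R$, then it is universally trivial on the special fibre.
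\end{Main}

Finally, classical unramified cohomology and the invariants $\KMW_n$ of \cite{Fel19} detect the irrationality of hypersurfaces in all of Schreieder's range.

\begin{Main}[Theorems \ref{Hypersurfaces} and \ref{MW}]
Let $X$ be a very general complex hypersurface of dimension $N\geq3$ and degree $d\geq\log_2N+2$. Then none of $H^*(-,\ZZ/2)$, the Witt group, and $\KMW_n$ for $n\in\ZZ$, is universally trivial on $X$.
\end{Main}

Here is the idea of the proof. By rigidity, $\beta$ defines a class over every henselization of $F(X)$ at a valuation extending that of $F$, and we have to glue these classes. If $t$ is a unit of $F$, the function $(g+t^2)/(g+t)$ is close to $t$ where $g$ is small and close to $1$ where $g$ is large. Its symbol is therefore a cut-off function, with values $[t]$ and $0$. Products of cut-offs decompose a generic symbol along any open cover of the space of valuations (Proposition \ref{Partition}). We use these partitions twice. They first give a global class with the prescribed local values. They then show that its residues, which are locally trivial, are killed by a generic symbol (Theorem \ref{LocalGlobal}). For curves and Galois cohomology, a sharper local-global principle was proved by Harbater, Hartmann and Krashen by field patching \cite{HHK14}; we do not use it.

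We do not prove that universal triviality of Galois cohomology implies a decomposition of the diagonal. We give no bound for $r$, and we do not treat obstructions carried by intersections of components of the special fibre, such as that of \cite{PS23}.

\subsection{Outline of the paper}

In Section \ref{SecPartition}, we construct the partitions of unity. In Section \ref{SecGluing}, we deduce the local-global principle and a gluing theorem for any Milnor-Witt cycle module of finite exponent invertible in the base field. Section \ref{SecLifting} contains the two lifting theorems, and Section \ref{SecApplications} their applications.

\subsection{Notation}

We identify Milnor-Witt cycle modules with homotopy modules \cite{Fel19}, and we extend them to arbitrary field extensions by filtered colimits. We write $M(E)$ for the sum of all graded pieces. Twists are trivialized by choosing uniformizers; the vanishing of a residue does not depend on this choice. Points of a scheme need not be closed.

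For a valuation $w$ of a field $L$, of any rank, we denote by $\OO_w$, $\mm_w$ and $\kappa(w)$ its ring, maximal ideal and residue field. We denote by $\OO_w^h$ the henselization, by $L_w$ its fraction field, and by $\rho_w$ the image in $M(L_w)$ of a class $\rho\in M(L)$.

\section{Partitions of unity in Milnor-Witt K-theory}\label{SecPartition}

\subsection{Recollection and notations}

In Sections \ref{SecPartition} and \ref{SecGluing}, all fields contain an algebraically closed field $K$. We fix an integer $m$ invertible in $K$ and a Milnor-Witt cycle module $M$ over $K$ with $mM=0$.

\begin{Par}
The ring $\KK=\KMW_*/m$ is such a module, and it acts on $M$. Since $-1$ is a square, the symbols $[a]$ anticommute and $[a^m]=m[a]=0$. We also have
\begin{equation}\label{Log}
[ab]=[a]+\langle a\rangle[b],
\end{equation}
where $\langle a\rangle$ is a central unit \cite[Chapter 3]{Mor12}. Thus the elements $a$ for which $[a]$ kills a given class form a group. We use the following properties from \cite{Fel18}.
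\begin{description}
\item[(P1)] A divisorial valuation $v$ with uniformizer $\pi$ has a residue map $\partial_v$ and a specialization map $s_v=\partial_v\circ[\pi]$. Both factor through the henselization. For a unit $u$, we have $\partial_v\circ[u]=-[\bar u]\circ\partial_v$ and $s_v\circ[u]=[\bar u]\circ s_v$. On classes from a subfield where $v$ is trivial, $\partial_v$ is zero and $s_v$ is the restriction map.
\item[(P2)] A class in $M(E(Y))$ without residue on $\mathbb A^1_E$ comes from $M(E)$.
\item[(P3)] Finite separable extensions have transfers, which satisfy the base change formula.
\end{description}
\end{Par}

\begin{Par}\label{Setup}
We fix a field $F/K$ with a henselian valuation of rank one, and an infinite sequence $t_1,t_2,\dots$ of distinct units of $\OO_F$. We choose a non-zero element $\varpi\in m^2\mm_F$. By Hensel's lemma, for every henselian valued extension $E$ of $F$,
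\begin{equation}\label{Hensel}
[u]=0\ \text{ in }\KK(E)\qquad\text{for all }u\in1+\varpi\OO_E.
\end{equation}
Let $L$ be a field extension of $F$. We denote by $\VV(L)$ the set of valuations $w$ of $L$ such that $\OO_w\cap F=\OO_F$. We give it the constructible topology, which is generated by the conditions $g\in\OO_w$ and $g\notin\OO_w$. It is compact, being closed in $\{0,1\}^L$. For a finite set $G\subset L^\times$, we put
$$D(G)=\{w\in\VV(L)\ :\ G\subset\OO_w\}.$$
\end{Par}

\begin{Def}
A {\em generic symbol} is a product $[t_{i_1}]\cdots[t_{i_r}]$ with distinct indices, where $r\geq0$. A class in $M(L)$ is {\em negligible} if, for every $N$, it is killed by a generic symbol whose indices are all larger than $N$.
\end{Def}

The negligible classes form a $\KK(L)$-submodule. A class $\rho$ is negligible as soon as $\alpha\rho$ is negligible for generic symbols $\alpha$ with arbitrarily large indices.

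\subsection{Cut-off functions}

\begin{Def}
A {\em cut-off} for $g\in L$ is an element of $L^\times$ of the form $(g+s)/(g+s')$ with $s,s'\in\OO_F^\times$. A class $\sigma\in\KK(L)$ {\em bounds} $g$ if it lies in the ideal generated by the symbols of the cut-offs for $g$. It bounds a set if it bounds each of its elements.
\end{Def}

\begin{Lem}\label{Support}
If $\sigma$ bounds $G$, then $\sigma_w=0$ for all $w\notin D(\varpi G)$.
\end{Lem}
\begin{proof}
There is $g\in G$ with $g^{-1}\in\varpi\OO_w$. Every cut-off for $g$ lies in $1+\varpi\OO_w$, and we apply (\ref{Hensel}).
\end{proof}

The next lemma is the basic identity. A polynomial is called {\em multi-affine} if it has degree at most $1$ in each variable.

\begin{Lem}\label{Identity}
Let $c_i$ be a cut-off for $g_i\in L$, for $1\leq i\leq n$. Let $h\in\OO_F[x_1,\dots,x_n]$ be multi-affine with $1+\varpi h(g)\neq0$. Then
$$[c_1]\cdots[c_n]\,[1+\varpi h(g_1,\dots,g_n)]=0\quad\text{in }\KK(L).$$
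\end{Lem}
\begin{proof}
It suffices to treat the case where the $g_i=x_i$ are variables over $F$. Indeed, we can then restrict the identity to $L(x_1,\dots,x_n)$ and specialize successively at $x_i=g_i$.

We argue by induction on $n$. The case $n=0$ is (\ref{Hensel}). Put $E=F(x_1,\dots,x_{n-1})$, $Y=x_n$ and $\sigma=[c_1]\cdots[c_{n-1}]$. Write $c_n=(Y+s)/(Y+s')$, where we may assume $s\neq s'$, and write $h=h_0+h_1Y$. Consider
$$u=1+\varpi(h_0-sh_1),\qquad u'=1+\varpi(h_0-s'h_1).$$
These are non-zero elements of $E$, and $\sigma[u]=\sigma[u']=0$ by induction.

The class $\Theta=\sigma[c_n][1+\varpi h]\in\KK(E(Y))$ has residues at no more than three points of $\mathbb A^1_E$. At $Y=-s$ and $Y=-s'$, the residues are multiples of $\sigma[u]$ and $\sigma[u']$. If $h_1\neq0$, the third point is $Y=-(1+\varpi h_0)/(\varpi h_1)$. There $c_n$ takes the value $u/u'$, so the residue is a multiple of $\sigma[u/u']$. All three vanish, and $\Theta$ comes from $\KK(E)$ by (P2). Finally, $c_n$ takes the value $1$ at infinity, so it is an $m$-th power in the henselization at infinity. Hence $s_\infty(\Theta)=0$, and $\Theta=0$.
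\end{proof}

\begin{Lem}\label{Polynomial}
Assume that $\sigma$ bounds $g_1,\dots,g_n$. Let $h\in\OO_F[x_1,\dots,x_n]$ be any polynomial and put $u=1+\varpi h(\varpi g_1,\dots,\varpi g_n)$.
\begin{enumerate}
\item If $u\neq0$, then $\sigma[u]$ is negligible.
\item If $u=0$, then $\sigma$ is negligible.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) For $t=t_j$ with $j$ large, the element
$$c=\frac{\varpi g_i+t^2}{\varpi g_i+t}=t\cdot\frac{1+\varpi t^{-2}g_i}{1+\varpi t^{-1}g_i}$$
is a cut-off for $\varpi g_i$. By Lemma \ref{Identity} with $n=1$ and by (\ref{Log}), we have $\sigma[t]=\sigma[c]$.

By repeating variables, we write $h(\varpi g)$ as the value of a multi-affine polynomial on a list $g'_1,\dots,g'_q$ of elements of $\{\varpi g_1,\dots,\varpi g_n\}$. If $\alpha$ is a generic symbol of length $q$ with large indices, then $\sigma\alpha=\sigma[c_1]\cdots[c_q]$, where $c_j$ is a cut-off for $g'_j$. This class kills $[u]$ by Lemma \ref{Identity}.

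(2) Replacing $h$ by $(1-t_j)h$ replaces $u$ by $t_j$. So $\sigma[t_j]$ is negligible for every $j$, by (1).
\end{proof}

\subsection{Decomposition of a generic symbol}

\begin{Pro}\label{Partition}
Assume that $\VV(L)=D(G_1)\cup\dots\cup D(G_n)$. Then there are generic symbols $\alpha$, with arbitrarily large indices, which can be written
$$\alpha=\sigma_1+\dots+\sigma_n\quad\text{in }\KK(L),$$
where $\sigma_i$ bounds $\varpi^2G_i$.
\end{Pro}
\begin{proof}
Let $S$ be the union of the sets $\varpi^2G_i$. For each $x\in S$, choose a different term $t=t_x$ of our sequence, of large index. We have
$$t=\frac{x+t^2}{x+t}\cdot\frac{x^{-1}+t^{-1}}{x^{-1}+t^{-2}}.$$
By (\ref{Log}), $[t_x]$ is the sum of a class which bounds $x$ and a class which bounds $x^{-1}$. Expanding $\alpha_0=\prod_{x\in S}[t_x]$, we obtain a sum of terms, each of which bounds $x$ or $x^{-1}$ for every $x\in S$.

Let $\sigma$ be a term which bounds none of the sets $\varpi^2G_i$. We claim that it is negligible. For each $i$, there is $g_i\in G_i$ such that $\sigma$ bounds $x_i=(\varpi^2g_i)^{-1}$. If $w\in D(G_i)$, then $\varpi x_i=(\varpi g_i)^{-1}$ is not in $\OO_w$. Thus the ring $C=\OO_F[\varpi x_1,\dots,\varpi x_n]$ is contained in $\OO_w$ for no $w\in\VV(L)$. If $\varpi$ were not a unit of $C$, some valuation ring of $L$ containing $C$ would have $\varpi$ in its maximal ideal. It would belong to $\VV(L)$, because $\OO_F$ has rank one. So $\varpi$ is a unit of $C$, which gives a relation $1+\varpi h(\varpi x_1,\dots,\varpi x_n)=0$. The claim follows from Lemma \ref{Polynomial}.

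It remains to multiply $\alpha_0$ by a generic symbol, with new large indices, which kills these finitely many terms.
\end{proof}

\section{From local classes to unramified classes}\label{SecGluing}

\subsection{Lemmas on valuations}

For $w\in\VV(L)$, let $\bar w\in\VV(L)$ be the valuation whose ring is the localization of $\OO_w$ at the prime ideal $\sqrt{\varpi\OO_w}$. We say that $w$ is {\em tight} if $w=\bar w$, that is, if $\mm_w=\sqrt{\varpi\OO_w}$. The valuation $\bar w$ is always tight. A coarsening of a henselian valuation is henselian, so there is a canonical embedding $L_{\bar w}\subset L_w$.

\begin{Lem}\label{Neighbourhood}
Let $w$ be tight, and let $T$ be the set of all $w'$ such that $\overline{w'}=w$.
\begin{enumerate}
\item For every finite set $G$ of non-zero elements of $\OO_w$, we have $T\subset D(\varpi G)$.
\item Every open set containing $T$ contains $D(\varpi^4G)$ for some such $G$.
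\end{enumerate}
\end{Lem}
\begin{proof}
(1) If $w'\in T$, then $\varpi\OO_w\subset\mm_w\subset\OO_{w'}$.

(2) By compactness, it suffices to show that a valuation $w'$ with $\varpi^4\OO_w\subset\OO_{w'}$ belongs to $T$. For $a\in\OO_w$ non-zero, we have $\varpi^4a^N\in\OO_{w'}$ for all $N$, so $a^{-1}\notin\sqrt{\varpi\OO_{w'}}$. Hence $\OO_{\overline{w'}}$ contains $\OO_w$. It is thus a localization of $\OO_w$ in which $\varpi$ is not a unit. Since $w$ is tight, it equals $\OO_w$.
\end{proof}

\begin{Lem}\label{Etale}
Let $w\in\VV(L)$. Every finite extension of $L$ in $L_w$ is contained in a field $L(y)$, where $y$ lies in the maximal ideal of $\OO_w^h$ and its minimal polynomial $P$ satisfies
$$P\in\OO_w[Y],\qquad P(0)\in\mm_w,\qquad P'(0)\in\OO_w^\times.$$
If $w$ is tight and $N\geq1$ is given, we may also assume that $P(0)$ and $y$ are divisible by $\varpi^N$.
\end{Lem}
\begin{proof}
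The first assertion is the local structure of \'etale algebras, together with the normality of $\OO_w$. The other roots of $P$ are units, so $y$ and $P(0)$ have the same valuation. Newton's substitution $y\mapsto y+P(0)/P'(0)$ replaces $P(0)$ by a multiple of its square. If $\mm_w=\sqrt{\varpi\OO_w}$, finitely many substitutions suffice.
\end{proof}

\begin{Cor}\label{Open}
For $\rho\in M(L)$, the set of all $w$ such that $\rho_w=0$ is open.
\end{Cor}
\begin{proof}
If $\rho_w=0$, then $\rho$ vanishes in a field $L(y)$ as above. The three conditions on $P$ are open. Wherever they hold, $P$ has a root in the henselization.
\end{proof}

\begin{Lem}\label{Approximation}
Let $w$ be tight and $\xi\in M(L_w)$. For $j$ large, $[t_j]\xi$ comes from $M(L)$.
\end{Lem}
\begin{proof}
The class $\xi$ comes from a class $\xi'\in M(L(y))$, with $y$ as in Lemma \ref{Etale} for $N=2$. Put $c=(y/\varpi+t_j^2)/(y/\varpi+t_j)$. In the factor $L_w$ of $L(y)\otimes_LL_w$, we have $y/\varpi\in\varpi\OO_w^h$, so $[c]=[t_j]$ by (\ref{Hensel}). In the other factors $y$ is a unit, so $[c]=0$. By (P3), the transfer of $[c]\xi'$ to $L$ restricts to $[t_j]\xi$.
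\end{proof}

\subsection{A local-global principle}

\begin{The}\label{LocalGlobal}
Let $\rho\in M(L)$. If $\rho_w=0$ for all $w\in\VV(L)$, then $\rho$ is negligible.
\end{The}
\begin{proof}
We may assume $\rho\neq0$. Let $w$ be tight. Choose $y$ and $P$ as in Lemma \ref{Etale}, for $N=10$, such that $\rho$ vanishes in $L(y)$. Then $P$ has no root in $L$. With $c=\varpi^5$, we have
$$P(cY)=cP'(0)\,(Y+cQ(Y))\qquad\text{with }Q\in\OO_w[Y].$$
Let $G_w$ be the set of non-zero coefficients of $Q$. We claim that $\sigma\rho$ is negligible whenever $\sigma$ bounds $\varpi^3G_w$.

The only possible residue of $[P(Y)]\rho\in M(L(Y))$ on $\mathbb A^1_L$ is the restriction of $\rho$ to $L(y)$, which is zero. So this class is constant by (P2). Let $t$ be any of the $t_j$. Comparing the values at $Y=ct$ and $Y=c$, we get
$$[tu/u']\rho=0,\qquad\text{where }u=1+ct^{-1}Q(t),\quad u'=1+cQ(1).$$
Both $u$ and $u'$ have the form $1+\varpi h$, where $h$ is an $\OO_F$-linear combination of the elements of $\varpi\cdot\varpi^3G_w$. By Lemma \ref{Polynomial}, $\sigma[u]$ and $\sigma[u']$ are negligible. Hence $[t_j]\sigma\rho$ is negligible for every $j$, which proves the claim.

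By Lemma \ref{Neighbourhood}(1), the sets $D(\varpi G_w)$ cover $\VV(L)$. Apply Proposition \ref{Partition} to a finite subcover. The claim shows that $\alpha\rho=\sum\sigma_i\rho$ is negligible. Since the indices of $\alpha$ can be arbitrarily large, $\rho$ is negligible.
\end{proof}

\subsection{Gluing}

Let $X$ be a smooth variety over $F$ with function field $L$. If $D$ is a prime divisor of $X$ and $u\in\VV(F(D))$, then the composite $w$ of $\operatorname{ord}_D$ and $u$ belongs to $\VV(L)$. The field $L_w$ is an unramified extension of the henselization of $L$ at $D$, with residue field $F(D)_u$. We therefore have a residue map
$$\partial_D:M(L_w)\to M(F(D)_u).$$

\begin{Def}
A family of classes $e_w\in M(L_w)$, for $w\in\VV(L)$, is an {\em unramified family} on $X$ if it satisfies the following conditions.
\begin{description}
\item[(C1)] For all $\theta\in M(L)$ and all generic symbols $\alpha$, the set $\{w:\theta_w=\alpha e_w\}$ is open.
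\item[(C2)] The class $e_w$ is the restriction of $e_{\bar w}$.
\item[(C3)] If $w$ is the composite of $\operatorname{ord}_D$ and $u$ as above, then $\partial_D(e_w)=0$.
\end{description}
\end{Def}

\begin{The}\label{Gluing}
For every unramified family $(e_w)$ on $X$, there are a generic symbol $\alpha$ and a class $\theta\in M(X)$ such that $\theta_w=\alpha e_w$ for all $w\in\VV(L)$.
\end{The}
\begin{proof}
Let $w$ be tight. By Lemma \ref{Approximation}, there are a class $\theta^w\in M(L)$ and an index $j$ such that $\theta^w$ restricts to $[t_j]e_w$. By (C1) and (C2), the set of all $w'$ at which $\theta^w$ restricts to $[t_j]e_{w'}$ is open and contains every $w'$ with $\overline{w'}=w$. By Lemma \ref{Neighbourhood}, it contains $D(\varpi^4G_w)$ for some finite set $G_w\subset\OO_w$, and the smaller sets $D(\varpi G_w)$ cover $\VV(L)$.

Choose a finite subcover $D(\varpi G_1),\dots,D(\varpi G_n)$. Let $\alpha_0$ be the product of the distinct symbols $[t_j]$ which occur in it. We obtain classes $\theta_1,\dots,\theta_n\in M(L)$ such that
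$$(\theta_i)_w=\alpha_0e_w\qquad\text{for all }w\in D(\varpi^4G_i).$$
By Proposition \ref{Partition}, there is a generic symbol $\alpha_1=\sum\sigma_i$, with new indices, such that $\sigma_i$ bounds $\varpi^3G_i$. Put
$$\theta'=\sum_i\sigma_i\theta_i\in M(L).$$
For all $w$ and $i$, we have $(\sigma_i\theta_i)_w=\sigma_i\alpha_0e_w$. This is clear on $D(\varpi^4G_i)$, and elsewhere both sides vanish by Lemma \ref{Support}. Hence $\theta'_w=\alpha_1\alpha_0e_w$ for all $w$.

Let $D$ be one of the finitely many prime divisors of $X$ where $\theta'$ has a residue. By (C3), the class $\partial_D(\theta')$ vanishes in $F(D)_u$ for all $u\in\VV(F(D))$. It is negligible by Theorem \ref{LocalGlobal}, applied to the field $F(D)$. Choose a generic symbol $\alpha_2$, again with new indices, which kills all these residues. Then $\theta=\alpha_2\theta'$ is unramified, and we take $\alpha=\alpha_2\alpha_1\alpha_0$.
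\end{proof}

\section{The lifting theorems}\label{SecLifting}

\subsection{The valued field}\label{Field}

Let $(\UU,X,Z)$ be a degeneration over $R$, and let $k'/k$ be a field extension. Choose a henselian discrete valuation ring $R'$ over $R$, with the same uniformizer and with residue field $k'(t_0,t_1,t_2,\dots)$. We lift the variables $t_i$ to units of $R'$. The variable $t_0$ is reserved for Subsection \ref{SubForms} and does not occur in generic symbols.

Every finite extension of $\Frac R$ is defined by an Eisenstein polynomial. It follows that
$$F=K\otimes_{\Frac R}\Frac R'$$
is a filtered union of henselian discretely valued fields, all with residue field $k'(t_0,t_1,\dots)$. So $F$ is as in \ref{Setup}. We put $L=F(X)$.

We say that $w\in\VV(L)$ is {\em centred} if the generic point $\Spec L\to\UU$ extends to $\Spec\OO_w$. Such a valuation defines a morphism $\Spec\kappa(w)\to U_{k'}$, its {\em centre}. The centred valuations form an open and closed subset of $\VV(L)$, since $\UU$ has a finite cover by affine schemes of finite type. We single out two of them.
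\begin{itemize}
\item The {\em Gauss valuation} $w_1$ is given by the local ring of $\UU_{\OO_F}$ at the generic point of the special fibre. The field $L_{w_1}$ is a filtered union of henselian discretely valued fields with residue field $k'(Z)(t_0,t_1,\dots)$.
\item Given $z_0\in U(k)$, we lift it to $x_0\in\UU(R)$. A system of parameters at $x_0$ defines a valuation of $L$ which is trivial on $F$ and has residue field $F$. Its composite $w_0$ with the valuation of $F$ has centre $z_0$. As $F$ is henselian, the two valuations of $L$ have the same henselization. Hence a class $\theta\in M(X_F)$ with $\theta_{w_0}=0$ satisfies $\theta(x_0)=0$.
\end{itemize}

\begin{Par}\label{Coarsening}
We shall check (C2) by means of the following observation. If $\bar w$ is not centred, then neither is $w$. Assume that $\bar w$ is centred. Put $\OO=\OO_w^h$, $\mathfrak p=\sqrt{\varpi\OO}$ and $S=\OO/\mathfrak p$. Then $\OO_{\mathfrak p}$ and $S$ are henselian valuation rings, and $\OO_{\mathfrak p}$ dominates $\OO_{\bar w}^h$. The centre of $\bar w$ gives a morphism $\Spec\Frac S\to U_{k'}$. Since $Z$ is proper, it extends uniquely to
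$$\Spec S\to Z_{k'}.$$
Let $z$ be the image of the closed point. The ring $\OO$ is the inverse image of $S$ in $\OO_{\mathfrak p}$. Therefore $w$ is centred if and only if $z\in U_{k'}$, and in that case its centre is $z$.
\end{Par}

\subsection{Galois cohomology and homotopy modules}

\begin{Par}\label{Rings}
Let $M$ be as in (a) or (b). We extend it to a functor on rings. In case (a), we use \'etale cohomology. In case (b), we let $M(S)$ be the colimit of the groups $M(\Spec B)$ over all smooth $k$-algebras $B$ mapping to $S$. The functor $M$ commutes with filtered colimits, and the symbols of units act on it. It has three further properties.
\begin{description}
\item[(M1)] If $S$ is a henselian local ring with residue field $\kappa$, then $M(S)\simeq M(\kappa)$.
\item[(M2)] If $S$ is a henselian discrete valuation ring, then $M(S)\to M(\Frac S)$ is injective. Classes which come from the ring of a divisorial valuation have no residue.
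\item[(M3)] A class $\beta\in M(Z_{k'})$ has a pullback $\beta_S\in M(S)$ along any morphism $\Spec S\to Z_{k'}$ with $S$ local, and this pullback is functorial in $S$.
\end{description}
In case (a), these are standard for rings in which $m$ is invertible; (M3) is the theorem of Bloch and Ogus \cite{BO74}.

In case (b), (M2) and (M3) hold because $M$ is an unramified sheaf, and because a discrete valuation ring containing $k$ is a filtered colimit of smooth $k$-algebras. For (M1), we use the rigidity theorem \cite{AD18}: a cohomology theory represented by a motivic spectrum killed by $m$ takes the same value on the henselization of a smooth variety at a rational point and on that point. Choose a coefficient field $k\subset\kappa\subset S$. Every map $B\to S$ factors through the henselization of $B\otimes_k\kappa$ at a rational point. So the split injection $M(\kappa)\to M(S)$ is surjective.
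\end{Par}

\begin{The}\label{Lifting}
Let $M$ be as in (a) or (b). Let $\beta\in M(Z_{k'})$ be a non-zero class which vanishes at all points of $(Z\setminus U)_{k'}$ and at a point $z_0\in U(k)$. Then there are a generic symbol $\alpha$ and a class $\theta\in M(X_F)$ such that:
\begin{enumerate}
\item $\theta_{w_1}$ is the image of $\alpha\beta$ under $M(\kappa(w_1))\simeq M(\OO_{w_1}^h)\to M(L_{w_1})$;
\item $\theta(x_0)=0$;
\item $\alpha'\theta\neq0$ for every generic symbol $\alpha'$ which has no index in common with $\alpha$.
\end{enumerate}
In particular, $\theta$ does not come from $M(F)$.
\end{The}
\begin{proof}
If $w$ is centred, let $b_w\in M(\OO_w^h)$ be the lift of $\beta_{\kappa(w)}$ given by (M1), and let $e_w$ be its image in $M(L_w)$. Otherwise, put $e_w=0$. We check that $(e_w)$ is an unramified family on $X_F$.

\paragraph{(C1)} Suppose that $\theta_w=\alpha e_w$. If $w$ is not centred, the family is zero near $w$, and we apply Corollary \ref{Open}. Otherwise, choose an affine neighbourhood $\Spec A\subset\UU_{\OO_F}$ of the centre such that $\beta$ is represented by a class in $M(A/\mm_FA)$. Consider the triples $(C,I,C')$ in which:
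\begin{itemize}
\item $C\subset\OO_w$ is a finitely generated $A$-algebra;
\item $I\subset C\cap\mm_w$ is an ideal generated by $\mm_F$ and finitely many other elements;
\item $C'$ is an \'etale $C$-algebra with $C'/IC'=C/I$.
\end{itemize}
The rings $\OO_w^h$, $\kappa(w)$ and $L_w$ are the filtered colimits of the rings $C'$, $C/I$ and $C'\otimes_CL$. So, for some triple, there is a class $b\in M(C')$ such that $b=\beta$ over $C/I$ and $\theta=\alpha b$ over $C'\otimes_CL$.

The conditions $C\subset\OO_{w'}$ and $I\subset\mm_{w'}$ define an open neighbourhood of $w$. For $w'$ in this neighbourhood, Hensel's lemma gives a $C$-algebra map $C'\to\OO_{w'}^h$. It sends $b$ to a lift of $\beta_{\kappa(w')}$, hence to $b_{w'}$. Thus $\theta_{w'}=\alpha e_{w'}$.

\paragraph{(C2)} If $\bar w$ is not centred, both classes are zero. Otherwise, we use the notation of \ref{Coarsening}. By (M1), we have $M(\OO)\simeq M(S)\simeq M(\kappa(w))$. Let $b\in M(\OO)$ be the lift of $\beta_S$. Its image in $M(\OO_{\mathfrak p})$ lifts $\beta_{\Frac S}$, so it is the image of $b_{\bar w}$. Hence $b$ and $e_{\bar w}$ have the same image in $M(L_w)$. If $z\in U_{k'}$, then $b=b_w$. If not, then $b=0$ because $\beta$ vanishes at $z$, and $e_w=0$ by definition.

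\paragraph{(C3)} The ring $\OO_w^h$ is contained in the valuation ring of $\operatorname{ord}_D$ in $L_w$, so (M2) applies.

\medskip
Theorem \ref{Gluing} now gives $\alpha$ and $\theta\in M(X_F)$ with $\theta_w=\alpha e_w$ for all $w$. Taking $w=w_1$ gives (1). Since $\beta$ vanishes at $z_0$, we have $e_{w_0}=0$, which gives (2). The class $\alpha'\alpha\beta\in M(k'(Z)(t_0,t_1,\dots))$ is non-zero, because its iterated residue along the divisors $t_i=0$ is $\pm\beta$. By (M2), its image in $M(L_{w_1})$ is non-zero, which gives (3).
\end{proof}

\subsection{Differential forms}\label{SubForms}

Assume that $R$ has mixed characteristic $(0,p)$, and take $k'=k$, $m=p$ and $M=H^*(-,\ZZ/p)$. Sections \ref{SecPartition} and \ref{SecGluing} still apply, since they only require $m$ to be invertible in $K$.

\begin{Par}\label{Kato}
We recall a construction of Kato. Fix a primitive $p$-th root of unity $\zeta\in K$. Let $\OO$ be a henselian valuation ring dominating $\OO_K$, with fraction field $E$ and residue field $\kappa$. For $a\in\OO$, the Kummer class $\chi(a)=(1+(\zeta-1)^pa)\in H^1(E,\ZZ/p)$ is the unramified lift of the Artin-Schreier class of $\bar a$. There is a homomorphism
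$$\iota_\OO:\Omega^n_\kappa\to H^{n+1}(E,\ZZ/p),\qquad \bar a\,\dlog\bar b_1\wedge\dots\wedge\dlog\bar b_n\mapsto\chi(a)\cup(b_1)\cup\dots\cup(b_n).$$
It is well defined by the presentation of $\Omega^n_\kappa$ in \cite[Lemma 4.2]{BK86}. Indeed, $\chi(a)$ is additive in $\bar a$. It kills the classes of units congruent to $1$, and the class $(a)$ when $a$ is a unit, because these are norms from the corresponding extension.

Let $H_p^{n+1}(\kappa)$ be the cokernel of the Artin-Schreier operator $\Omega^n_\kappa\to\Omega^n_\kappa/d\Omega^{n-1}_\kappa$. We need two results of Kato \cite{Kat82}.
\begin{enumerate}
\item For a henselian discretely valued field $E\ni\zeta$ of characteristic zero with residue field $\kappa$, the formula above defines an injection $H_p^{n+1}(\kappa)\to H^{n+1}(E,\ZZ/p)$.
\item For any field $\kappa_0$ of characteristic $p$, the map $\Omega^n_{\kappa_0}\to H_p^{n+1}(\kappa_0((s)))$ given by $\omega\mapsto s^{-1}\omega$ is injective. This is the computation of the first graded piece of the ramification filtration (see also \cite{Izh96}).
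\end{enumerate}
\end{Par}

\begin{The}\label{Forms}
Let $n\geq1$ and let $\omega\in H^0(Z,\Omega^n_Z)$ be a non-zero form whose image in $\Omega^n_{\kappa(z)}$ is zero for all $z\in Z\setminus U$. Then, for some $r\geq0$, the map
$$H^{n+1+r}(F,\ZZ/p)\to H^{n+1+r}_{\mathrm{nr}}(X_F,\ZZ/p)$$
is not surjective.
\end{The}
\begin{proof}
If $w$ is centred, put $e_w=\iota_{\OO_w^h}(t_0\,\omega_{\kappa(w)})$. Otherwise, put $e_w=0$.

Condition (C3) holds because $e_w$ is a sum of products of classes of units of $\OO_w^h$.

For (C1), cover $U$ by affine open subschemes $\Spec A$ of $\UU$ on which
$$\omega=\sum\bar a\,\dlog\bar b_1\wedge\dots\wedge\dlog\bar b_n\qquad\text{with }a\in A,\ b_i\in A^\times.$$
For all $w$ with centre in $\Spec A$, the class $e_w$ is the restriction of the single class $\sum\chi(t_0a)\cup(b_1)\cup\dots\cup(b_n)$ in $M(L)$. So the family is locally the restriction of a global class, and (C1) follows from Corollary \ref{Open}.

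For (C2), we may assume that $\bar w$ is centred, and we use the notation of \ref{Coarsening}. Write $t_0\omega_S\in\Omega^n_S$ as a sum of forms $\bar a\,\dlog\bar b_1\wedge\dots\wedge\dlog\bar b_n$ with $a\in\OO$ and $b_i\in\OO^\times$. The corresponding sum of symbols in $M(L_w)$ is equal both to $\iota_{\OO_{\mathfrak p}}(t_0\omega_{\Frac S})$ and to $\iota_\OO(t_0\omega_{\kappa(w)})$. The first class is the restriction of $e_{\bar w}$. The second is $e_w$: this holds by definition if $z\in U$, and both are zero if $z\notin U$.

Theorem \ref{Gluing} gives a generic symbol $\alpha=[t_{i_1}]\cdots[t_{i_r}]$ and an unramified class $\theta$ with $\theta_w=\alpha e_w$ for all $w$. We may take $\theta$ homogeneous of degree $n+1+r$. For any $z_0\in U(k)$ we have $e_{w_0}=0$, since $\Omega^n_k=0$. Hence $\theta(x_0)=0$.

On the other hand, $\theta_{w_1}=\pm\iota(t_0\omega')$, where
$$\omega'=\dlog t_{i_1}\wedge\dots\wedge\dlog t_{i_r}\wedge\omega$$
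is a non-zero form over $\kappa_0=k(Z)(t_1,t_2,\dots)$. By \ref{Kato}(2) with $s=t_0^{-1}$, the class of $t_0\omega'$ in $H_p^{n+1+r}(\kappa_0(t_0))$ is non-zero. By \ref{Kato}(1), we get $\theta_{w_1}\neq0$. So $\theta$ is not constant.
\end{proof}

\section{Applications}\label{SecApplications}

\subsection{Specialization of universal triviality}

\begin{The}\label{Specialization}
Let $M$ be as in (a) or (b), and let $\mathcal X$ be a smooth proper $R$-scheme with geometrically connected fibres. If $M$ is universally trivial on $\mathcal X_K$, then it is universally trivial on $\mathcal X_k$.
\end{The}
\begin{proof}
Take $\UU=\mathcal X$, so that $U=Z$. Suppose that $\beta\in M(Z_{k'})$ is not constant, and choose $z_0\in Z(k)$. Then $\beta-\beta(z_0)$ satisfies the hypotheses of Theorem \ref{Lifting}.
\end{proof}

The vanishing condition is automatic for mild singularities. The following corollary applies, for instance, to the nodal degenerations of \cite{Voi15}.

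\begin{Cor}
Let $(\UU,X,Z)$ be a degeneration such that $Z\setminus U$ is a union of smooth proper rational varieties, and let $n\geq1$.
\begin{enumerate}
\item If $m$ is invertible in $k$ and $H^n_{\mathrm{nr}}(Z,\ZZ/m)\neq0$, then $H^*(-,\ZZ/m)$ is not universally trivial on $X$.
\item If $R$ has mixed characteristic $(0,p)$ and $H^0(Z,\Omega^n_Z)\neq0$, then $H^*(-,\ZZ/p)$ is not universally trivial on $X$.
\end{enumerate}
\end{Cor}
\begin{proof}
A smooth proper rational variety over $k$ has no unramified cohomology and no differential form in positive degree. So Theorems \ref{Lifting} and \ref{Forms} apply.
\end{proof}

\subsection{Hypersurfaces}

\begin{Par}\label{Schreieder}
Let $N\geq3$ and $d\geq\log_2N+2$. Schreieder \cite[Section 7]{Sch19} constructs an integral complex hypersurface $Z_0=\{f_0=0\}$ of dimension $N$ and degree $d$, and a non-zero symbol
$$\gamma=(a_1)\cup\dots\cup(a_q)\in H^q_{\mathrm{nr}}(\CC(Z_0)/\CC,\ZZ/2),\qquad q\geq1,$$
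with the following property. On a resolution $Z\to Z_0$, the class $\gamma$ vanishes at every point above the singular locus. We choose a resolution which is an isomorphism over the smooth locus.

Let $f$ be a form of degree $d$ whose coefficients are algebraically independent over a finitely generated field of definition of $f_0$. Let $\UU$ be the smooth locus of $\{f_0+\pi f=0\}$ over $R=\CC[[\pi]]$. We obtain a degeneration $(\UU,X_1,Z)$, where $X_1$ is a hypersurface over $K$ whose coefficients are algebraically independent over $\mathbb Q$.
\end{Par}

\begin{Par}\label{Transfer}
The variety $X_1$ and a very general complex hypersurface $X$ are base changes of the same variety over a countable algebraically closed field $k_1$. Let $F$ be an extension of $K$ and put $F'=\Frac(F\otimes_{k_1}\CC)$. Then $F'$ is a filtered union of function fields of smooth $F$-varieties with a rational point. By (P1), the restriction from $F(X_1)$ to $F'(X)$ is injective for any cycle module. So a non-zero unramified class on $(X_1)_F$ which vanishes at a rational point gives a non-constant unramified class on $X_{F'}$.
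\end{Par}

\begin{The}\label{Hypersurfaces}
Let $X$ be a very general complex hypersurface of dimension $N\geq3$ and degree $d\geq\log_2N+2$. There are a finitely generated field $E/\CC$ and an integer $i$ such that $H^i(E,\ZZ/2)\to H^i_{\mathrm{nr}}(X_E,\ZZ/2)$ is not surjective.
\end{The}
\begin{proof}
The class $\gamma$ has positive degree, so it vanishes at closed points. Apply Theorem \ref{Lifting} to it, and then \ref{Transfer}. The resulting class is defined and unramified over a finitely generated subfield of $F'$.
\end{proof}

\subsection{Witt groups and Milnor-Witt K-theory}

\begin{The}\label{MW}
Let $X$ be as in Theorem \ref{Hypersurfaces}. There is a field $E/\CC$ such that the maps
$$W(E)\to W_{\mathrm{nr}}(X_E)\qquad\text{and}\qquad\KMW_n(E)\to\KMW_n(X_E)\quad(n\in\ZZ)$$
all fail to be surjective.
\end{The}
\begin{proof}
Over $\CC$, the homotopy module $W=\KMW[\boldsymbol\eta^{-1}]$ is killed by $2$, so it is of type (b). Let $\phi=\langle\langle a_1,\dots,a_q\rangle\rangle$ be the Pfister form of the symbol $\gamma$ of \ref{Schreieder}. By the Milnor conjecture \cite{OVV07} and the Arason-Pfister theorem, a Pfister form is hyperbolic if and only if its symbol is zero.

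At a divisor of $Z$, we can rewrite $\phi$ so that at most one entry is not a unit. Its residue is then either zero or similar to a Pfister form whose symbol is the residue of $\gamma$. Hence $\phi\in W_{\mathrm{nr}}(Z)$. The value of $\phi$ at a point $z$ is an iterated specialization, so it is a Pfister form with symbol $\gamma(z)$. Thus $\phi$ is non-zero and vanishes wherever $\gamma$ does.

Theorem \ref{Lifting} gives a non-zero class $\theta\in W_{\mathrm{nr}}((X_1)_F)$ with $\theta(x_0)=0$. The symbol $[t]$ acts on $W$ by $\langle t\rangle-1$. By assertion (3) of that theorem, $\theta$ therefore has non-zero multiples in every power $I^{n+1}$ of the fundamental ideal, and they vanish at $x_0$. The sheaf $\mathbf I^{n+1}$ embeds in $\KMW_n$ for every $n\in\ZZ$ \cite{Mor12}, where $\mathbf I^{j}=W$ for $j\leq0$. We conclude by \ref{Transfer}, with $E=F'$.
\end{proof}

\begin{thebibliography}{OVV07}
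\bibitem[ACP17]{ACP17} A. Auel, J.-L. Colliot-Th\'el\`ene, R. Parimala, Universal unramified cohomology of cubic fourfolds containing a plane, in {\em Brauer groups and obstruction problems}, Progr. Math. 320, 2017.
\bibitem[AD18]{AD18} A. Ananyevskiy, A. Druzhinin, Rigidity for linear framed presheaves and generalized motivic cohomology theories, {\em Adv. Math.} 333 (2018).
\bibitem[BK86]{BK86} S. Bloch, K. Kato, $p$-adic \'etale cohomology, {\em Publ. Math. IH\'ES} 63 (1986).
\bibitem[BO74]{BO74} S. Bloch, A. Ogus, Gersten's conjecture and the homology of schemes, {\em Ann. Sci. \'Ec. Norm. Sup.} 7 (1974).
\bibitem[CP16]{CP16} J.-L. Colliot-Th\'el\`ene, A. Pirutka, Hypersurfaces quartiques de dimension 3: non-rationalit\'e stable, {\em Ann. Sci. \'Ec. Norm. Sup.} 49 (2016).
\bibitem[Fel20]{Fel18} N. Feld, Milnor-Witt cycle modules, {\em J. Pure Appl. Algebra} 224 (2020).
\bibitem[Fel21]{Fel19} N. Feld, Morel homotopy modules and Milnor-Witt cycle modules, {\em Doc. Math.} 26 (2021).
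\bibitem[HHK14]{HHK14} D. Harbater, J. Hartmann, D. Krashen, Local-global principles for Galois cohomology, {\em Comment. Math. Helv.} 89 (2014).
\bibitem[Izh96]{Izh96} O. Izhboldin, On the cohomology groups of the field of rational functions, in {\em Mathematics in St. Petersburg}, Amer. Math. Soc. Transl. 174, 1996.
\bibitem[Kat82]{Kat82} K. Kato, Galois cohomology of complete discrete valuation fields, in {\em Algebraic K-theory, Part II}, Lecture Notes in Math. 967, 1982.
\bibitem[Kol95]{Kol95} J. Koll\'ar, Nonrational hypersurfaces, {\em J. Amer. Math. Soc.} 8 (1995).
\bibitem[Mer08]{Mer08} A. Merkurjev, Unramified elements in cycle modules, {\em J. London Math. Soc.} 78 (2008).
\bibitem[Mor12]{Mor12} F. Morel, {\em $\mathbb A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, 2012.
\bibitem[Ott26]{Ott26} J. C. Ottem, A remark on cohomological and Chow decompositions of the diagonal, arXiv:2611.31152.
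\bibitem[OVV07]{OVV07} D. Orlov, A. Vishik, V. Voevodsky, An exact sequence for $K^M_*/2$ with applications to quadratic forms, {\em Ann. of Math.} 165 (2007).
\bibitem[PS23]{PS23} N. Pavic, S. Schreieder, The diagonal of quartic fivefolds, {\em Algebr. Geom.} 10 (2023).
\bibitem[Ros96]{Rost96} M. Rost, Chow groups with coefficients, {\em Doc. Math.} 1 (1996).
\bibitem[Sch19]{Sch19} S. Schreieder, Stably irrational hypersurfaces of small slopes, {\em J. Amer. Math. Soc.} 32 (2019).
\bibitem[Tot16]{Tot16} B. Totaro, Hypersurfaces that are not stably rational, {\em J. Amer. Math. Soc.} 29 (2016).
\bibitem[Voi15]{Voi15} C. Voisin, Unirational threefolds with no universal codimension 2 cycle, {\em Invent. Math.} 201 (2015).
\end{thebibliography}

\end{document}
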